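\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\updot}{\textstyle\cdot}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\F}{{\bf F}}
\newcommand{\Ql}{\bar{\bf Q}_l}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ord}{{\rm ord}\,}

\begin{document}

\title{Vanishing and purity for exponential sums on ${\bf A}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the purity conjecture of Adolphson and Sperber for a
polynomial of degree $\delta$ in characteristic $p$ whose Koszul
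spectral sequence is concentrated in top degree at the $e$-th page.
Both the conjecture and their vanishing theorem for $p$-adic cohomology
are obtained in the larger range $p(\delta-e+1)>\delta$.  Both fail for
every triple $(p,\delta,e)$ outside this range with $\delta\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and a nontrivial
additive character $\Psi$ of $\F_q$.  A polynomial
$f\in\F_q[x]=\F_q[x_1,\ldots,x_n]$ of degree $\delta\geq1$ determines
the sums
\[ S_i(f)=\sum_{x\in(\F_{q^i})^n}\Psi({\rm Trace}_{\F_{q^i}/\F_q}f(x)) \]
and their generating function
\[ L(f;T)=\exp\biggl(\sum_{i=1}^\infty S_i(f)\frac{T^i}{i}\biggr). \]
We write $f^{(j)}$ for the part of $f$ of degree $j$ and $f_i$ for
$\partial f/\partial x_i$.  If the critical points of $f$ are isolated,
the sum of their Milnor numbers is
\[ M_f=\dim_{\F_q}\F_q[x]/(f_1,\ldots,f_n). \]
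Deligne \cite[Th\'eor\`eme 8.4]{DE1} proved that when $p\nmid\delta$ and
the projective hypersurface $f^{(\delta)}=0$ is smooth,
$L(f;T)^{(-1)^{n+1}}$ is a polynomial of degree $M_f=(\delta-1)^n$ with
reciprocal roots of absolute value $q^{n/2}$.

Adolphson and Sperber \cite{AS2} introduced a hypothesis that allows
$f^{(\delta)}$ to be singular.  Give the polynomial differential forms
$\Omega^{\updot}$ on $\A^n$ the differential
$\omega\mapsto df\wedge\omega$, and let $F_r\Omega^m$ consist of the
$m$-forms with coefficients of degree at most $r-(n-m)(\delta-1)$.  Let
$E_e^{r,m-r}$ be the spectral sequence of this filtered complex, and put
$E_e^m=\bigoplus_rE_e^{r,m-r}$.  Their hypothesis is
\begin{equation}\label{deg}
E_e^m=0\qquad\text{for $m\neq n$.}
\end{equation}
It implies that the critical points are isolated and that
$\dim E_e^n=M_f$ \cite[section 1]{AS2}.  Deligne's polynomials satisfy it
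with $e=1$.

Let $(\Omega^{\updot}_{C(b)},D)$, for rational $b$ with $0<b<p/(p-1)$, be
Dwork's complex for $f$ (see section 2).  The main theorem of
\cite{AS2} concerns the range
\begin{equation}\label{oldb}
\frac{\delta}{(p-1)(\delta-e+1)}<b<\frac{p\delta}{(p-1)\delta+e-1}.
\end{equation}
For these $b$ it says that $E_e^m=0$ implies
$H^m(\Omega^{\updot}_{C(b)},D)=0$, and that (\ref{deg}) implies
$\dim H^n(\Omega^{\updot}_{C(b)},D)=M_f$.  Such $b$ exist exactly when
\begin{equation}\label{old}
\biggl(1+\frac{p}{(p-1)^2}\biggr)(e-1)<\delta.
\end{equation}
Under (\ref{deg}) and (\ref{old}), Adolphson and Sperber deduced that
$L(f;T)^{(-1)^{n+1}}$ is a polynomial of degree $M_f$, and they
conjectured that its reciprocal roots have absolute value $q^{n/2}$.

The case $e=1$ of the conjecture is in \cite{AS1}.  Garc\'{\i}a
\cite{GA} had earlier proved purity for a family with $e=2$ in which
$f^{(\delta)}=0$ has weighted homogeneous isolated singularities.
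Families with arbitrary $e$ satisfying (\ref{deg}) are given in
\cite[Theorem 1.18]{AS2} and \cite[Theorems 1.10 and 1.11]{AS3}.
Rojas-Le\'on \cite{RL1,RL2} obtained purity theorems for families of
these three kinds, in which $f^{(\delta)}=0$ has normal crossings, has
isolated singularities, or is smooth of degree divisible by $p$.  We
know of no earlier proof of the general conjecture.

We prove it here, with (\ref{old}) replaced by the weaker inequality
$(1+\frac1{p-1})(e-1)<\delta$.  Throughout the paper we put
$\lambda=\delta-e+1$, so that this inequality reads
\begin{equation}\label{new}
p\lambda>\delta.
\end{equation}
We begin with the $p$-adic statement.

\begin{theorem}\label{padic}
Assume $(\ref{new})$, and let $b$ be a rational number with
\begin{equation}\label{newb}
\frac{\delta}{(p-1)\lambda}<b<\frac{p}{p-1}.
\end{equation}
Then $\dim H^m(\Omega^{\updot}_{C(b)},D)\leq\dim_{\F_q}E_e^m$ for every
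$m$ for which the right-hand side is finite.  If $(\ref{deg})$ holds,
then $\dim H^n(\Omega^{\updot}_{C(b)},D)=M_f$.
\end{theorem}

For $l$-adic cohomology only the term $E_e^n$ matters.  From the
definition of the spectral sequence, $E_e^n=\F_q[x]/I_e$, where $I_e$ is
the following homogeneous ideal.  A form $G$ of degree $r$ belongs to
$I_e$ if and only if there are polynomials $A_i$ with
\begin{equation}\label{ideal}
\sum_{i=1}^nA_if_i=G+(\text{terms of degree}<r),\qquad
\deg A_i\leq r-\lambda+1.
\end{equation}
Let $Z_e\subseteq\PP^{n-1}$ be the zero locus of $I_e$.  Then $Z_1$ is the
critical locus of $f^{(\delta)}$ and $Z_1\supseteq Z_2\supseteq\cdots$.
Condition (\ref{deg}) makes $E_e^n$ finite-dimensional, so it implies
$Z_e=\emptyset$.

Let $k$ be an algebraic closure of $\F_q$ and $l\neq p$ a prime.  For a
regular function $g$, let $\cL(g)$ be the pullback by $g$ of the
Artin--Schreier $\Ql$-sheaf attached to $\Psi$.

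\begin{theorem}\label{ladic}
Assume $(\ref{new})$ and put $\sigma=1+\dim Z_e$, where
$\dim\emptyset=-1$.

{\rm (a)} $H^m_c(\A^n_k,\cL(f))=0$ unless $n\leq m\leq n+\sigma$.

{\rm (b)} If $Z_e=\emptyset$, then $f$ has isolated critical points, and
$H^n_c(\A^n_k,\cL(f))$ has dimension $M_f$ and is pure of weight $n$.
\end{theorem}

The Grothendieck trace formula now gives the conjecture.

\begin{corollary}\label{conj}
Assume $(\ref{new})$.  If $(\ref{deg})$ holds, or more generally if
$Z_e=\emptyset$, then $L(f;T)^{(-1)^{n+1}}$ is a polynomial of degree
$M_f$ with reciprocal roots of absolute value $q^{n/2}$.  Hence
$|S_i(f)|\leq M_fq^{ni/2}$.
\end{corollary}

{\it Remark}.  The product $\Delta$ of these reciprocal roots lies in
${\bf Q}(\zeta_p)$ and satisfies $\Delta\bar\Delta=q^{nM_f}$.  That field
has only one prime over $p$, so ${\rm ord}_q\,\Delta=nM_f/2$.  This
valuation was left undetermined in \cite{AS2}.

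{\it Remark}.  Part (a) applies to every polynomial.  With Deligne's
bound on weights \cite{DE2} and Katz's bound on Betti numbers \cite{KA2},
it gives
\[ |S_i(f)|\leq C(n,\delta)\,q^{i(n+1+\dim Z_e)/2} \]
for each $e$ satisfying (\ref{new}).  For $e=1$ and $p\nmid\delta$ this is
Katz's estimate for singular exponential sums on $\A^n$ \cite{KA1}.

The range (\ref{new}) cannot be enlarged for any $p$ and any
$\delta\geq3$.

\begin{theorem}\label{sharp}
Let $p$ be a prime, and let $\delta\geq3$ and $e$ be integers with
$p(\delta-e+1)\leq\delta$.  There exist $n$ and a polynomial
$f\in\F_p[x_1,\ldots,x_n]$ of degree $\delta$ satisfying $(\ref{deg})$
such that $L(f;T)^{(-1)^{n+1}}$ has a reciprocal pole of absolute value
$p^{(n+1)/2}$.  If $e\leq\delta$, one can take $n\leq4$.
\end{theorem}

By the trace formulas, neither the $l$-adic cohomology of such an $f$ nor
its $p$-adic cohomology, for any $b$, is concentrated in degree $n$.

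One might also hope to replace the hypothesis $Z_e=\emptyset$ by a growth
condition.  By (\ref{ideal}) with $G=x_i^r$, that hypothesis implies
\begin{equation}\label{loj}
\max_i|f_i(x)|\geq\|x\|^{\lambda-1}\qquad\text{whenever }
\|x\|=\max_i|x_i|>1,
\end{equation}
for points $x$ over any nonarchimedean valued field containing $\F_q$.
For $\lambda=1$ this is the analogue of tameness for complex polynomials,
which Broughton \cite{BR} showed makes the general fibre a bouquet of
$M_f$ spheres.  However, (\ref{new}) and (\ref{loj}) together do not give
square-root cancellation, as one sees by taking $p\geq5$ in the following.

\begin{theorem}\label{tame}
For every prime $p$ there exist $n$ and $f\in\F_p[x_1,\ldots,x_n]$ of
degree $4$, satisfying $(\ref{loj})$ with $\lambda=1$, such that
$S_i(f)=p^{i(n+1)/2}-p^{i(n-1)/2}$ for all $i$.
\end{theorem}

Theorem \ref{padic} rests on the observation that, modulo $p$, the higher
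terms in Dwork's differential operators only multiply the $f_i$ by units.
For Theorem \ref{ladic} we read (\ref{ideal}) as giving a vector field $v$
with $v(f)=1$ that vanishes to order $\lambda$ at infinity.  In
characteristic $p$ its flow can be constructed only through order $p-1$,
and (\ref{new}) is what makes the error vanish at infinity.  The flow is
constructed in section 3 and applied in section 4.

Corollary \ref{conj} applies to the three families mentioned above in the
whole range (\ref{new}).  Since the condition $Z_e=\emptyset$ can be
checked one point at a time, it also applies easily to worse
singularities.  In section 6 we treat hyperplane arrangements, with no
assumption of normal crossings.

\begin{theorem}\label{arr}
Let $f=f^{(\delta)}+f^{(\delta')}+(\text{terms of degree}<\delta')$, where
$p\nmid\delta$ and $\delta/p<\delta'<\delta$.  Suppose $f^{(\delta)}$ is a
product of linear forms over $k$, possibly repeated.  For each nonzero
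subspace $V\subseteq k^n$ cut out by some of these factors, let $a_V$ be
the number of factors vanishing on $V$.  Whenever $a_V\geq2$, assume that
$p\nmid a_V$ and that $f^{(\delta')}|_V$ has no nonzero critical point.
Then the conclusion of Corollary $\ref{conj}$ holds.
\end{theorem}

\section{$p$-adic cohomology}

We take the definition of Dwork's complex from \cite[section 2]{AS2}.
Normalize the valuation by $\ord p=1$.  Let $\Lambda$ be a finite
extension of ${\bf Q}_p(\zeta_p,\zeta_{q-1})$ containing an element
$\varpi$ with $\ord\varpi=b/\delta$.  Let $\cO$ be its ring of integers,
$\pi$ a uniformizer, and $\kappa$ the residue field.  Put
$y_i=\varpi x_i$.  Then $C(b)=\Lambda\langle y\rangle$, the ring of power
series in $y$ with coefficients tending to $0$.

Let $\hat f$ be the Teichm\"uller lifting of $f$, let
$\hat f_i=\partial\hat f/\partial x_i$, and let $\tau$ denote the
Frobenius automorphism acting on their coefficients.  Let $\gamma$ be a
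zero of $\sum_{j\geq0}T^{p^j}/p^j$ of valuation $1/(p-1)$.  The partial
sums $\gamma_j=\sum_{i=0}^j\gamma^{p^i}/p^i$ satisfy
\begin{equation}\label{gam}
\ord\gamma_j\geq\frac{p^{j+1}}{p-1}-j-1.
\end{equation}
The complex $(\Omega^{\updot}_{C(b)},D)$ is the Koszul complex on $C(b)$
of the commuting operators
\[ D_i=\frac{\varpi^{\delta-1}}{\gamma}\biggl(\frac{\partial}{\partial x_i}
+\sum_{j=0}^\infty\gamma_jp^jx_i^{p^j-1}\hat f_i^{\tau^j}(x^{p^j})\biggr). \]
The constant in front has no effect on cohomology.  In terms of $y$,
\begin{equation}\label{Dy}
D_i=\frac{\varpi^\delta}{\gamma}\frac{\partial}{\partial y_i}
+\sum_{j=0}^\infty c_jy_i^{p^j-1}G_{ij}(y),
\end{equation}
where
\[ G_{ij}(y)=\varpi^{p^j(\delta-1)}\hat f_i^{\tau^j}(x^{p^j})\in\cO[y],
\qquad c_j=\gamma_jp^j\gamma^{-1}\varpi^{-\delta(p^j-1)}. \]
We have $c_0=1$, and (\ref{gam}) gives
\begin{equation}\label{cj}
\ord c_j\geq(p^j-1)\biggl(\frac p{p-1}-b\biggr).
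\end{equation}

Assume (\ref{new}) and (\ref{newb}), and put $\nu=\varpi^{e-1}$.  The
inequalities (\ref{newb}) say that
\[ \ord\nu<b-\frac1{p-1}<1. \]
Thus $\varpi^\delta/\gamma$ and $p$ both lie in $\pi\nu\cO$.  In particular
the $D_i$ preserve $\cO\langle y\rangle$.  Let $K$ be their Koszul complex
on $\cO\langle y\rangle$, so that $K[1/p]=\Omega^{\updot}_{C(b)}$.  The
ring $Q=\cO/\pi\nu\cO$ is an $\F_q$-algebra, and we make it an
$\F_q[t]$-algebra by $t\mapsto\varpi$.

Let $\cR$ be the Koszul complex on $\F_q[t,y]$ of the forms
$g_i=t^{\delta-1}f_i(y/t)$.  Homogenization identifies $\cR$ with
$\bigoplus_rF_r\Omega^{\updot}$, where $t$ acts by the inclusions
$F_r\subseteq F_{r+1}$.  Since $E_e^{r,m-r}$ is the image of
$H^m(F_r/F_{r-e})$ in $H^m(F_{r+e-1}/F_{r-1})$, we have
\begin{equation}\label{rees}
E_e^m\simeq t^{e-1}H^m(\cR/t^e\cR).
\end{equation}

\begin{lemma}\label{reduce}
The complexes $K/\pi\nu K$ and $\cR\otimes_{\F_q[t]}Q$ are isomorphic.
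\end{lemma}

{\it Proof}.  The automorphism $\tau$ lifts the $p$-th power map, so
$G_{ij}\equiv G_{i0}^{p^j}$ modulo $p\cO[y]$.  The image of $G_{i0}$ in
$Q[y]$ is $g_i$.  By (\ref{Dy}), $D_i$ therefore acts on $Q[y]$ as
multiplication by $u_ig_i$, where
\[ u_i=1+\sum_{j\geq1}c_j(y_ig_i)^{p^j-1}. \]
By (\ref{cj}) this sum is finite in $Q[y]$ and $u_i\equiv1\pmod\pi$.  Hence
$u_i$ is a unit, and the Koszul complexes of $\{u_ig_i\}$ and $\{g_i\}$
are isomorphic. \qed

\begin{lemma}\label{count}
Put $\hat E^m=\nu H^m(K/\pi\nu K)$.  Then
$\dim_\kappa\hat E^m=\dim_{\F_q}E_e^m$.
\end{lemma}

{\it Proof}.  The module $H^m(\cR)$ is finitely generated and graded over
$\F_q[t,y]$.  Its $t$-power torsion is killed by a fixed power of $t$, so
it is a direct sum of modules $\F_q[t]/(t^a)$.  The quotient by this
torsion is graded, bounded below and without $t$-torsion, so it is free
over $\F_q[t]$.  Thus $H^m(\cR)$ is a direct sum of cyclic
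$\F_q[t]$-modules.

Let $B$ be either $Q$ or $\F_q[t]/(t^e)$.  In both cases $t^eB=0$, and
$t^{e-1}B$ has length one as a $B$-module.  The universal coefficient
theorem gives
\[ H^m(\cR\otimes B)\simeq(H^m(\cR)\otimes B)\oplus
{\rm Tor}_1^{\F_q[t]}(H^{m+1}(\cR),B). \]
Each free cyclic summand of $H^m(\cR)$ contributes a copy of $B$.  So does
each summand $\F_q[t]/(t^a)$ with $a\geq e$ of $H^m(\cR)$ or
$H^{m+1}(\cR)$.  All other contributions are killed by $t^{e-1}$.  The
length of $t^{e-1}H^m(\cR\otimes B)$ is therefore the same for the two
choices of $B$.  Now apply (\ref{rees}) and Lemma \ref{reduce}. \qed

\medskip
{\it Proof of Theorem $\ref{padic}$}.  We use successive approximation, as
in \cite[section 4]{AS2}.  Send a cocycle $\omega\in K^m$ to
$c(\omega)=[\nu\omega]\in\hat E^m$.  Choose cocycles
$\omega_1,\ldots,\omega_h$ whose images form a basis for the image of $c$.
By Lemma \ref{count}, $h\leq\dim E_e^m$.  Every cocycle $\omega\in K^m$ can
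be written
\[ \omega=\sum_{j=1}^ha_j\omega_j+\nu^{-1}D\xi+\pi\omega',\qquad
a_j\in\cO,\quad\xi\in K^{m-1},\quad\omega'\in K^m, \]
and $\omega'$ is again a cocycle.  Repeat this with $\omega'$ and pass to
the limit, using the completeness of $K$.  It follows that the $\omega_j$
span $H^m(K[1/p])$, which is the first assertion.

Now assume (\ref{deg}) and take $m=n$.  Every element of $K^n$ is a
cocycle, so $c$ is surjective and $h=M_f$.  Suppose that
$\omega=\sum a_j\omega_j$ is exact in $K[1/p]$, where the $a_j\in\cO$ are
not all divisible by $\pi$.  Choose $a\geq0$ minimal such that
$\pi^a\nu\omega=D\xi$ for some $\xi\in K^{n-1}$.  Since $c(\omega)\neq0$,
we have $a\geq1$, so $\xi$ is a cocycle modulo $\pi\nu$.  As
$\hat E^{n-1}=0$, we can write $\nu\xi=D\eta+\pi\nu\xi'$ with
$\eta\in K^{n-2}$ and $\xi'\in K^{n-1}$.  Then $D\xi=\pi D\xi'$, contrary
to the minimality of $a$.  The $\omega_j$ are therefore a basis. \qed

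\section{Vector fields at infinity}

In this section and the next we work over $k$ and assume (\ref{new}).  In
particular $\lambda\geq1$.  Put $X=\PP^n$, and regard $Z_e$ as a subset of
the hyperplane at infinity $X_\infty=X-\A^n$.  We write $s$ for the
coordinate on an auxiliary affine line, and $\pr$ for any projection that
forgets $s$.

\begin{proposition}\label{flow}
Let $P$ be a closed point of $X_\infty-Z_e$.  Then $f$ has no critical
points in some neighborhood of $P$.  Moreover, there exist an open set
$N\subseteq X\times\A^1$ containing $\{P\}\times\A^1$, a morphism
$\theta:N\to X$, and a regular function $\rho$ on $N$ with the following
properties.

{\rm (a)} The map $(\theta,s):N\to X\times\A^1$ is \'etale.

{\rm (b)} We have $\theta^{-1}(X_\infty)=\pr^{-1}(X_\infty)$, and on this
divisor $\theta=\pr$ and $\rho=0$.

{\rm (c)} Off this divisor, $f(\theta(x,s))=f(x)+s+s^p\rho(x,s)$.
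\end{proposition}

{\it Proof}.  We may suppose $x_1\neq0$ at $P$.  We use the coordinates
$t=1/x_1$ and $y_i=x_i/x_1$, $2\leq i\leq n$, in which
\[ \frac{\partial}{\partial x_1}=-t\biggl(t\frac{\partial}{\partial t}
+\sum_{i=2}^ny_i\frac{\partial}{\partial y_i}\biggr),\qquad
\frac{\partial}{\partial x_i}=t\frac{\partial}{\partial y_i}\quad(i\geq2). \]
Choose a relation (\ref{ideal}) with $G(P)\neq0$, and put
$w=\sum A_i\,\partial/\partial x_i$.  Then $t^rw(f)$ lies in $k[t,y]$ and
is nonzero at $P$.  Let $B$ be the ring obtained from $k[t,y]$ by inverting
it.  Since $t^{r-\lambda+1}A_i\in k[t,y]$, the vector field $v=w/w(f)$
equals $t^\lambda\partial$ for a derivation $\partial$ of $B$ with
$\partial t\in tB$.  Thus
\begin{equation}\label{v}
v(f)=1,\qquad v(t^aB)\subseteq t^{a+\lambda}B\quad\text{for all }a\in{\bf Z}.
\end{equation}
The first equation proves the assertion about critical points.

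For $g\in B[1/t]$ define the truncated exponential
\[ \cE(g)=\sum_{j=0}^{p-1}\frac{s^j}{j!}v^j(g). \]
By (\ref{v}), $\cE(f)=f+s$ and $\cE(t^aB)\subseteq t^aB[s]$.  The Leibniz
rule shows that $\cE(g)\cE(g')-\cE(gg')$ is the sum of the terms
$s^{i+j}v^i(g)v^j(g')/(i!\,j!)$ with $i,j<p\leq i+j$.  Hence
\begin{equation}\label{mult}
\cE(gg')\equiv\cE(g)\cE(g')\pmod{s^pt^{a+a'+p\lambda}B[s]}
\qquad(g\in t^aB,\ g'\in t^{a'}B).
\end{equation}

Define $\theta:{\rm Spec}\,B[s]\to{\rm Spec}\,k[t,y]$ by
$\theta^*t=\cE(t)$ and $\theta^*y_i=\cE(y_i)$.  By (\ref{v}),
\[ \theta^*t=t\epsilon\quad\text{with }\epsilon\in1+tB[s],\qquad
\theta^*y_i\in y_i+tB[s]. \]
So the Jacobian determinant of $\theta$ with respect to $(t,y)$ equals $1$
along $t=0$.  Let $N$ be the open set on which this determinant and
$\epsilon$ are invertible.  It contains $\{P\}\times\A^1$, and (a) and the
assertions about $\theta$ in (b) hold.

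Put $F=t^\delta f\in k[t,y]$.  By (\ref{mult}), $\cE$ induces a $k$-algebra
homomorphism $k[t,y]\to B[s]/(s^pt^{p\lambda})$.  It agrees with $\theta^*$
on the generators, hence on $F$.  Also by (\ref{mult}),
$\cE(t^\delta)\equiv\cE(t)^\delta$ modulo $s^pt^{\delta+p\lambda}B[s]$.
Since $f\in t^{-\delta}B$, we obtain
\[ \theta^*F\equiv\cE(t^\delta f)\equiv\cE(t^\delta)\cE(f)\equiv
(t\epsilon)^\delta(f+s)\pmod{s^pt^{p\lambda}B[s]}. \]
Division by $\theta^*t^\delta=(t\epsilon)^\delta$ gives (c) with
$\rho\in t^{p\lambda-\delta}\epsilon^{-\delta}B[s]$.  By (\ref{new}),
$\rho$ is regular on $N$ and vanishes along $t=0$. \qed

\section{Computation of $l$-adic cohomology}

Proposition \ref{flow} will be combined with the following observation.
The device is a familiar one.  Related arguments occur in the study of the
Fourier transform \cite{KL} and in the ramification theory of Abbes and
Saito \cite{AbS}.

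\begin{lemma}\label{twist}
Let $W$ be a variety, $w\in W$ a closed point, and
$N'\subseteq W\times\A^1$ an open set containing $\{w\}\times\A^1$.  Let
$\theta':N'\to W$ be a morphism and $h$ a regular function on $N'$, with
$\theta'(w,s)=w$ and $h(w,s)=s$.  If $\cG\in D^b_c(W,\Ql)$ satisfies
\begin{equation}\label{equiv}
\theta'^*\cG\simeq\pr^*\cG\otimes\cL(h),
\end{equation}
then $\cG_w=0$.
\end{lemma}

{\it Proof}.  Restrict the $m$-th cohomology sheaves in (\ref{equiv}) to
$\{w\}\times\A^1$.  The constant sheaf with stalk $H^m(\cG_w)$ is then
isomorphic to its tensor product with the nonconstant rank one sheaf
$\cL(s)$, so it is zero. \qed

\medskip
Let $j:\A^n\to X$ be the inclusion, and let ${\mathcal C}$ be the
restriction of $Rj_*\cL(f)$ to $X_\infty$.

\begin{proposition}\label{clean}
The complex ${\mathcal C}$ is supported on $Z_e$.
\end{proposition}

{\it Proof}.  Let $P\in X_\infty-Z_e$ be a closed point, take
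$N,\theta,\rho$ from Proposition \ref{flow}, and put $h=s+s^p\rho$.  On
$\theta^{-1}(\A^n)=\pr^{-1}(\A^n)$ we have
$\theta^*\cL(f)\simeq\pr^*\cL(f)\otimes\cL(h)$.  The maps $\theta$ and
$\pr$ are smooth, and $\cL(h)$ is lisse on all of $N$.  Smooth base change
and the projection formula therefore give (\ref{equiv}) for
$\cG=Rj_*\cL(f)$ and $\theta'=\theta$.  By Lemma \ref{twist},
${\mathcal C}_P=0$. \qed

\medskip
{\it Proof of Theorem $\ref{ladic}$, except for the dimension}.  Write
$H^m_c$ and $H^m$ for the cohomology of $\cL(f)$ on $\A^n$ with and without
compact supports.  There is an exact sequence
\[ H^{m-1}(X_\infty,{\mathcal C})\to H^m_c\to H^m\to
H^m(X_\infty,{\mathcal C}). \]
Artin's theorem on affine morphisms \cite[XIV, 3.1]{SGA4} gives $H^m=0$ for
$m>n$, and by duality $H^m_c=0$ for $m<n$.  It also shows that the support
of $R^ij_*\cL(f)$ has dimension at most $n-i$.  By Proposition \ref{clean},
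the support of ${\mathcal H}^i({\mathcal C})$ thus has dimension at most
$\min(n-i,\sigma-1)$.  Its cohomology vanishes in degrees greater than
twice this number, hence in degrees greater than $(n-i)+(\sigma-1)$.  It
follows that $H^m(X_\infty,{\mathcal C})=0$ for $m\geq n+\sigma$, which
proves (a).

Suppose $Z_e=\emptyset$.  By Proposition \ref{flow} the critical locus of
$f$ is closed in $X$.  It is also affine, so it is finite.  Since
${\mathcal C}=0$, we have $H^n_c\simeq H^n$.  By \cite[3.3.4, 3.3.5]{DE2}
the first group has weights $\leq n$ and the second has weights $\geq n$.
Both are therefore pure of weight $n$. \qed

\medskip
For the rest of this section assume $Z_e=\emptyset$.  It remains to prove
that
\begin{equation}\label{chi}
\chi_c(\A^n,\cL(f))=(-1)^nM_f.
\end{equation}
As in \cite{GA}, we study the complex $\cK=Rf_!\Ql$ on the affine line,
whose coordinate we call $z$.  We use the standard facts that vanishing
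cycles $R\Phi$ commute with smooth pullback, proper direct image, and
tensor product with a lisse sheaf \cite[XIII]{SGA7}.  The symbol
${\rm dimtot}$ denotes dimension plus Swan conductor, extended to complexes
by alternating sums.

\begin{lemma}\label{finite}
We have $\sum_{z\in k}{\rm dimtot}\,R\Phi_z(\cK)=(-1)^{n-1}M_f$.
\end{lemma}

{\it Proof}.  Let $\cF$ be the extension by zero to $X\times\A^1$ of the
constant sheaf on the graph of $f$.  Then $\cK$ is its direct image under
the proper map $X\times\A^1\to\A^1$.  We claim that $\cF$ has no vanishing
cycles for this map at any point $(P,z)$ with $P\in X_\infty$.

Take $N,\theta,\rho$ at $P$.  For $a\in k$ let $N_a\subset N$ be the
hypersurface $s+s^p\rho=a$.  As $\rho$ vanishes on the line
$\{P\}\times\A^1$, this hypersurface is smooth at $(P,a)$ and transverse
there to the line.  The smooth maps $\pr$ and $\theta$ have relative
dimension one and contract the line to $P$.  Their restrictions to $N_a$
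are therefore \'etale at $(P,a)$.  By Proposition \ref{flow}, the two maps
$N_a\times\A^1\to X\times\A^1$ given by
\[ (\xi,z)\mapsto(\pr(\xi),z),\qquad(\xi,z)\mapsto(\theta(\xi),z+a) \]
pull $\cF$ back to the same sheaf.  Hence
$R\Phi(\cF)_{(P,z)}\simeq R\Phi(\cF)_{(P,z+a)}$ for all $z$ and $a$.  By
generic local acyclicity \cite[Th\'eor\`emes de finitude, 2.13]{SGA45},
these stalks vanish for all but finitely many $z$.  So they vanish for all
$z$, as claimed.

Over $\A^n$ the graph is closed, and $R\Phi(\cF)$ is the usual complex of
vanishing cycles of $f$.  It is supported at the critical points.  By
Deligne's Milnor formula \cite[XVI, 2.4]{SGA7}, its total dimension at an
isolated critical point is $(-1)^{n-1}$ times the Milnor number.  Summing
over these points gives the lemma. \qed

\begin{lemma}\label{slopes}
For each $i$, all slopes at infinity of $R^if_!\Ql\otimes\cL(z)$ equal $1$.
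\end{lemma}

{\it Proof}.  Let $U={\rm Spec}\,k[u]$ and $W=X\times\PP^1\times U$.  This
time let $\cF$ be the extension by zero to $W$ of the sheaf $\cL(z/u)$ on
\[ W^\circ=\{(x,z,u)\mid x\in\A^n,\ z=f(x),\ u\neq0\}. \]
For $P\in X_\infty$ take $N,\theta,\rho$ as before, and define
\begin{align*}
N'&=\{(x,z,u,s)\in W\times\A^1\mid(x,us)\in N\},\\
h&=s+u^{p-1}s^p\rho(x,us),\\
\theta'(x,z,u,s)&=(\theta(x,us),\,z+uh,\,u).
\end{align*}
The map $(\theta',s)$ is a translation in the $\PP^1$-factor followed by a
base change of $(\theta,s)$.  So $\theta'$ is a smooth $U$-morphism.  Since
$f(\theta(x,us))=f(x)+uh$, we have
$\theta'^{-1}(W^\circ)=\pr^{-1}(W^\circ)$ and
\[ \theta'^*\cF\simeq\pr^*\cF\otimes\cL(h). \]
The same relation then holds, on each fibre $u=u_0$, for the vanishing
cycles of $\cF$ relative to $W\to U$.  By Lemma \ref{twist} they are zero
at $(P,\infty,u_0)$.  They are also zero at $(x,\infty,u_0)$ for
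$x\in\A^n$, because $\cF$ is zero near such a point.  Now take the direct
image on $\PP^1\times U$.  We find that the extension by zero of
$\cK\otimes\cL(z/u)$ has no vanishing cycles at $(\infty,u_0)$, for any
$u_0\in k$.

We apply Laumon's results on local Fourier transforms
\cite[2.4.2, 2.4.3]{LA}.  Let $\cG$ be a constructible sheaf on $\A^1$.
The vanishing cycles at $(\infty,u_0)$ of the extension by zero of
$\cG\otimes\cL(z/u)$ are concentrated in degree one.  For $u_0=0$ they are
the transform $\cF^{(\infty,\infty')}$ of $\cG$, which is zero exactly when
all slopes of $\cG$ at infinity are $\leq1$.  For $u_0=1$ they are the
transform $\cF^{(\infty,0')}$ of $\cG\otimes\cL(z)$, which is zero exactly
when all slopes of $\cG\otimes\cL(z)$ at infinity are $\geq1$.

Because of the concentration in one degree, the vanishing proved for $\cK$
holds for each $\cG=R^if_!\Ql$.  The slopes of $\cG\otimes\cL(z)$ are
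therefore both $\leq1$ and $\geq1$. \qed

\medskip
{\it End of the proof of Theorem $\ref{ladic}$}.  The left-hand side of
(\ref{chi}) equals $\chi_c(\A^1,\cK\otimes\cL(z))$.  By the
Grothendieck--Ogg--Shafarevich formula this is
\[ {\rm rank}\,\cK-{\rm Swan}_\infty(\cK\otimes\cL(z))
-\sum_{z\in k}{\rm dimtot}\,R\Phi_z(\cK), \]
where the generic rank and the Swan conductor are alternating sums over
the cohomology sheaves.  The first two terms cancel by Lemma \ref{slopes},
and Lemma \ref{finite} gives (\ref{chi}). \qed

\section{Proofs of Theorems \ref{sharp} and \ref{tame}}

We no longer assume (\ref{new}).  The examples will be checked with the
following criteria.

\begin{lemma}\label{crit}
Each of the following conditions implies $(\ref{deg})$.

{\rm (a)} Every $f_i$ has degree at least $\max(1,\lambda-1)$, and the
leading forms of the $f_i$ have no common zero in $\PP^{n-1}$.

{\rm (b)} There are polynomials $A_i$ of degree at most $1-\lambda$ with
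$\sum A_if_i=1$.
\end{lemma}

{\it Proof}.  We use the complex $\cR$ and the identity (\ref{rees}), which
holds for every $e$.  In case (b), homogenizing the relation gives
$t^{e-1}\in(g_1,\ldots,g_n)$.  So $t^{e-1}$ is null-homotopic on $\cR$, and
all $E_e^m$ vanish.

In case (a), write $g_i=t^{a_i}h_i$ with $t\nmid h_i$, so that
$a_i\leq e-1$.  The forms $t,h_1,\ldots,h_n$ are a system of parameters,
hence $\F_q[t,y]$ is free over $\F_q[t,h_1,\ldots,h_n]$.  Thus $\cR$ is a
direct sum of copies of the tensor product over $\F_q[t]$ of the $n$
complexes
\[ \F_q[t,h_i]\xrightarrow{\ t^{a_i}h_i\ }\F_q[t,h_i]. \]
Each of these is the direct sum of $\F_q[t]$, placed in degree one, and
copies of $\F_q[t]\xrightarrow{t^{a_i}}\F_q[t]$.  So $\cR$ is the direct
sum of a free module in degree $n$ and a complex on which $t^{e-1}$ is
null-homotopic.  This gives (\ref{deg}). \qed

\medskip
{\it Proof of Theorem $\ref{sharp}$}.  We first construct a polynomial $g$
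over $\F_p$ of degree at most $\delta$, in an odd number $n_0$ of
variables, which satisfies condition (a) or (b) of Lemma \ref{crit} for
the given $\lambda$ and has
\begin{equation}\label{big}
S_i(g)=p^{i(n_0+1)/2}\qquad\text{for all }i.
\end{equation}
Recall that adding a polynomial of the form $h^p-h$ does not change the
sums.

{\it Case $1$: $\lambda\geq1$ and $p\nmid\lambda$}.  Take
$g=x_1^{p\lambda}-x_1^\lambda$.  Then (\ref{big}) holds with $n_0=1$.
Condition (a) holds if $\lambda\geq2$, and (b) holds if $\lambda=1$.

{\it Case $2$: $\lambda\geq1$ and $p\mid\lambda$}.  Take $n_0=3$ and
\[ g=x_1x_3^\lambda+h^p-h,\qquad h=x_1^{\lambda-1}x_2+x_2^{\lambda-1}x_3. \]
This has degree $p\lambda$, and its sums are those of $x_1x_3^\lambda$ on
$\A^3$, namely $p^{2i}$.  The leading forms of its partial derivatives are
\[ x_3^\lambda,\qquad-x_1^{\lambda-1}+x_2^{\lambda-2}x_3,\qquad
-x_2^{\lambda-1}, \]
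so (a) holds.

{\it Case $3$: $\lambda\leq0$}.  Take $n_0=2p-1$ and
\[ g=x_1-x_p+\sum_{j=1}^{p-1}y_ju_j,\qquad u_j=x_{j+1}-x_1x_j. \]
Summation over the $y_j$ imposes $x_j=x_1^j$ for all $j$, so
$S_i(g)=p^{i(p-1)}p^i$.  Put $x_0=1$, $u_0=0$, and
\[ v=\sum_{j=1}^pjx_{j-1}\frac{\partial}{\partial x_j}
-\sum_{j=1}^{p-2}(j+1)y_{j+1}\frac{\partial}{\partial y_j}. \]
Then $v(u_j)=ju_{j-1}$, so $v(\sum y_ju_j)=0$.  Since $v(x_p)=0$, we get
$v(g)=1$.  The coefficients of $v$ have degree at most $1$, so (b) holds.

Now let $w$ be a new variable, and put $n=n_0+1$ and
$f=g+w^\delta+w^{\delta-1}$.  This has degree $\delta$.  The derivative
$\partial f/\partial w$ is a polynomial in $w$ of degree at least
$\delta-2$, and $\delta-2\geq\max(1,\lambda-1)$ because $\delta\geq3$ and
$\lambda\leq\delta/2$.  So $f$ inherits (a) or (b) from $g$ and satisfies
(\ref{deg}).

By Weil's theorem, the $L$-function of $w^\delta+w^{\delta-1}$ is a
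nonconstant polynomial $\prod_j(1-\alpha_jT)$ with $|\alpha_j|=p^{1/2}$.
(If $p\mid\delta$, first replace $w^\delta$ by $w^{\delta/p}$, which leaves
a polynomial of degree $\delta-1\geq2$ prime to $p$.)  By (\ref{big}),
\[ L(f;T)=\prod_j(1-p^{n/2}\alpha_jT). \]
Since $n$ is even, the numbers $p^{n/2}\alpha_j$ are reciprocal poles of
$L(f;T)^{(-1)^{n+1}}$. \qed

\medskip
{\it Proof of Theorem $\ref{tame}$}.  Let $J$ consist of the integers
$\pm a$ and $\pm pa$ for $1\leq a\leq p-1$.  Order $J$ by absolute value,
with each positive element preceding its negative.  Take variables $x_j$
for $j\in J$ and $y_j$ for $j\in J-\{1\}$, so that $n=2|J|-1$.  For
$j\in J-\{1\}$ put
\[ m_j=\begin{cases}x_jx_{-j}&\text{if }j<0,\\
x_jx_{1-j}x_{-1}&\text{if }1<j\leq p,\\
x_jx_{p-j}x_{-p}&\text{if }j>p.\end{cases} \]
Thus $m_j$ is $x_j$ times a monomial in earlier variables, and it has
weight zero when each $x_i$ is given weight $i$.  Define
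\[ f=x_{p(p-1)}-x_{p-1}+x_{p(1-p)}-x_{1-p}+\sum_{j\neq1}y_j(m_j-1). \]
Summation over the $y_j$ imposes $x_1\neq0$ and $x_j=x_1^j$ for all $j$.
On this curve $f=h^p-h$ with $h=x_1^{p-1}+x_1^{1-p}$.  Hence
$S_i(f)=p^{i(|J|-1)}(p^i-1)$, as asserted.

To prove (\ref{loj}), consider a point at which all partial derivatives of
$f$ have absolute value $<1$.  We must show that its coordinates have
absolute value $\leq1$.  From $|m_j-1|<1$ we get $|m_j|=1$, so $x_1\neq0$
and $|x_j|=|x_1|^j$ for all $j$.  In characteristic $p$,
\[ \sum_{j\in J}jx_j\frac{\partial f}{\partial x_j}=x_{p-1}-x_{1-p}, \]
and only the indices with $1-p\leq j\leq p-1$ contribute to the left-hand
side.  Therefore $|x_{p-1}-x_{1-p}|<\max(|x_{p-1}|,|x_{1-p}|)$.  This forces
$|x_{p-1}|=|x_{1-p}|$, so $|x_j|=1$ for all $j$.  Finally, for $j\neq1$,
the expression $x_j\,\partial f/\partial x_j$ is the sum of $y_jm_j$, an
integral combination of the $y_im_i$ with $i$ later than $j$, and a term
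of absolute value $\leq1$.  Descending induction gives $|y_j|\leq1$. \qed

\section{Proof of Theorem \ref{arr}}

Take $e=\delta-\delta'+1$.  Then $\lambda=\delta'$ and (\ref{new}) holds,
so it suffices to show that $Z_e=\emptyset$.  The conditions (\ref{ideal})
are linear, so we may compute $I_e$ over $k$.  Suppose $w$ is a vector
field whose coefficients are forms of a common degree and which satisfies
$w(f^{(\delta)})=0$.  Taking its coefficients as the $A_i$ in (\ref{ideal})
shows that
\begin{equation}\label{syz}
w(f^{(\delta')})\in I_e.
\end{equation}

Since $Z_e\subseteq Z_1$, we need only consider a nonzero critical point
$P\in k^n$ of $f^{(\delta)}$.  As $p\nmid\delta$, Euler's relation gives
$f^{(\delta)}(P)=0$.  Write $f^{(\delta)}=AB$, where $A$ is the product of
the linear factors vanishing at $P$, and let $V$ be the subspace they cut
out.  Then $B(P)\neq0$ and $\deg A=a_V\geq2$.

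Choose linear coordinates in which $V$ is given by $x_1=\cdots=x_c=0$, and
put $\eta=\sum_{i\leq c}x_i\,\partial/\partial x_i$.  This vector field
vanishes at $P$, and $\eta A=a_VA$.  By hypothesis there is a constant
vector field $\partial$ parallel to $V$ with
$(\partial f^{(\delta')})(P)\neq0$.  We have $\partial A=0$, so
\[ w=(a_VB+\eta B)\,\partial-(\partial B)\,\eta \]
satisfies $w(AB)=0$.  Moreover
\[ w(f^{(\delta')})(P)=a_VB(P)\,(\partial f^{(\delta')})(P)\neq0. \]
By (\ref{syz}), the point of $\PP^{n-1}$ defined by $P$ is not in $Z_e$.
Hence $Z_e=\emptyset$, and Corollary \ref{conj} applies. \qed

\end{document}
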